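\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\md}{\text{\rm -mod}}

\begin{document}

\title[Tame-wild dichotomy for finitely generated modules]{The tame-wild dichotomy for finitely generated modules over infinite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a tame-wild dichotomy for the category of all finitely generated modules over an arbitrary finitely generated algebra, over an uncountable algebraically closed field $k$ of characteristic zero. No chain condition, polynomial identity or bound on growth is assumed. We also characterize the tame algebras: they are the finite modules over a central subalgebra $k[z]$ whose finite dimensional quotients are tame. In particular, a finitely generated algebra is wild as soon as it is not Noetherian, has superlinear growth, or has an infinite dimensional simple module. The group algebra of a finitely generated group is tame exactly when the group is virtually cyclic, and the only tame domains other than $k$ are the coordinate rings of nodal curves.
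\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Drozd's theorem \cite{Dr2,CB} divides the finite dimensional algebras over an algebraically closed field into two classes. Over a tame algebra, the indecomposable modules come in one-parameter families. Over a wild algebra, a classification of modules would contain one for every other finite dimensional algebra.

For an infinite dimensional algebra $A$, one must first decide which modules are to be classified. For the finite dimensional ones, the dichotomy is part of a conjecture of Simson on coalgebras, proved by Iovanov \cite{Io}. He shows that these modules, which are the finite dimensional comodules over the finite dual $A^0$, are tame if all finite dimensional quotients of $A$ are tame, and are wild otherwise. However, finite dimensional modules may say nothing about $A$. The Weyl algebra has no nonzero ones, and so is tame in this sense, although its modules of finite length are wild \cite{KL1}. The natural category containing $A$ itself and all its simple modules is the category $A\md$ of finitely generated left modules. This leads to the following problem.

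\begin{question}\label{q.main}
Let $A$ be a finitely generated algebra. Is $A\md$ either tame or wild? For which $A$ is it tame?
\end{question}

Answers are known when a large center is given in advance. The commutative case is due to Drozd \cite{Dr1}, and was extended to commutative Noetherian rings by Klingler and Levy \cite{KL2}. Drozd \cite{Dr3} treated pure algebras which are finite over a complete local center. These results rest on localization and completion over the center. We know of no general answer in the literature without such a hypothesis, even for Noetherian algebras or for group algebras.

Our main result answers Question \ref{q.main} for all finitely generated algebras over $\mathbb C$. More generally, \emph{throughout the paper $k$ is an uncountable algebraically closed field of characteristic zero.} Since $A\md$ need not be abelian or Krull-Schmidt, we first fix the definitions. Two modules are \emph{similar} if each is a direct summand of a finite power of the other. For finite dimensional indecomposables this means isomorphic, while over a Dedekind domain all nonzero ideals are similar. Let $\Gamma$ be the path algebra of the Kronecker quiver with three arrows.

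\begin{definition}\label{d.main}
(i) $A$ is \emph{tame} if there are countably many affine curves $C_i$ and finitely generated $A\otimes k[C_i]$-modules $L_i$ such that every indecomposable in $A\md$ is similar to the fiber of some $L_i$ at a point of $C_i$.\\
(ii) $A$ is \emph{wild} if there is a $k$-linear functor $F:\Gamma\md\to A\md$ which preserves monomorphisms, epimorphisms and indecomposables, and takes non-isomorphic indecomposables to non-similar modules.
\end{definition}

\begin{theorem}\label{t.main}
The following are equivalent for a finitely generated $k$-algebra $A$.
\begin{itemize}
\item[(i)] $A$ is not wild.
\item[(ii)] $A$ is tame.
\item[(iii)] $A$ is a finitely generated module over a central subalgebra $k[z]$, and every finite dimensional quotient of $A$ is tame in the classical sense.
\end{itemize}
If these hold, the infinite dimensional indecomposables in $A\md$ form only countably many similarity classes. If they fail and $A$ is left Noetherian, the functor $F$ can be chosen exact.
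\end{theorem}

Here finite type is included in tame type, and $z$ may be algebraic. For finite dimensional algebras, the theorem shows that Definition \ref{d.main} agrees with the classical one. By \cite[Section 2]{Io}, the second condition in (iii) says that the coalgebra $A^0$ is tame. For a wild algebra which is not left Noetherian we also obtain an exact functor with the other properties of $F$, but its values are only known to be submodules of finitely generated modules.

The main task is to produce a center from the sole assumption that $A$ is not wild. In Section \ref{s.wild} we give a wildness criterion in terms of uniform modules. It shows that if $A$ is not wild, then elements act locally finitely on simple modules and kernels satisfy a chain condition, even after extending scalars and localizing. In Section \ref{s.div} we deduce that the prime quotients of $A$ are Goldie, and that their division rings of fractions are finite dimensional over a maximal subfield. This is a problem of Kurosh type. Division rings which are algebraic on one side over a subfield were studied in \cite{BR,BDS}, and algebraicity alone does not give finiteness \cite{OA}. We use in addition that the eigenvalues of the subfield have multiplicity one, and follow them under a generic perturbation. Section \ref{s.center} passes from the prime quotients to $A$. Section \ref{s.dich} completes the proof and gives the applications, and Section \ref{s.q} lists what remains open.

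\subsection*{Conventions and known results}
Countably many algebras, modules and maps of countable dimension are always defined over a common countable subfield. In particular, a finitely generated algebra has the form $A=A_0\otimes_{k_0}k$, with $k_0$ countable and $A_0$ a finitely generated $k_0$-algebra. For $\sigma\in\Aut(k/k_0)$ we write $M^\sigma=M\otimes_{k,\sigma}k$. Any isomorphism between countable subfields of an uncountable algebraically closed field extends to an automorphism of that field. Besides the theorems of Drozd and Goldie, we use the following.
\begin{itemize}
\item[(W)] These algebras are wild in the classical sense: the path algebra of a star with five arms; $k[x,y]/(x^2,xy^2,y^3)$ \cite{Dr1}; the triangular $2\times2$ matrices over $k[\varepsilon]/(\varepsilon^7)$ (see \cite{RS}).
\item[(P)] A finitely generated prime PI algebra $B$ has a central element $c\ne0$ such that $B[1/c]$ is Azumaya over its center, and that center is a finitely generated domain \cite[Chapter 13]{MR}.
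\item[(G)] A finitely generated semiprime algebra of Gelfand-Kirillov (GK) dimension at most one is a finite module over its center \cite{SSW}. By the Artin-Tate lemma and Noether normalization, it is then finite over a central subalgebra $k[z]$.
\end{itemize}

\section{Wild embeddings}\label{s.wild}

Recall that a nonzero module is uniform if any two nonzero submodules have nonzero intersection.

\begin{definition}
A \emph{frame} for a ring consists of five finitely generated submodules $N_1,\dots,N_5$ of a uniform module such that, for each $i$, there is no injective homomorphism from $N_i$ to $N_i'=\sum_{j\ne i}N_j$.
\end{definition}

The next criterion adapts the classical five subspace construction \cite{Br}.

\begin{proposition}\label{p.frame}
If $A$ has a frame, then $A$ is wild. There is also an exact functor with the properties in Definition \ref{d.main}(ii), with values in the submodules of finitely generated modules.
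\end{proposition}
\begin{proof}
A $\Gamma$-module $W$ consists of three linear maps $W_1\to W_2$. Put $V=W_1\oplus W_2$, $V_1=W_1$, $V_2=W_2$, and let $V_3,V_4,V_5$ be the graphs of the three maps. The morphisms $W\to W'$ are exactly the linear maps $V\to V'$ sending each $V_i$ into $V_i'$. Let $N=\sum N_i$, and define
$$F(W)=\sum_{i=1}^5N_i\otimes V_i\subseteq N\otimes V.$$
This is a linear functor to $A\md$ which preserves monomorphisms and epimorphisms.

Let $E$ be the injective hull of $N$. The ring $R=\End(E)$ is local, and its radical $J$ consists of the non-injective maps. Put $D=R/J$. The module $F(W)$ contains $(N_1\cap N_2)\otimes V$, which is essential in $E\otimes V$. So any $\varphi:F(W)\to F(W')$ extends to an element $\tilde\varphi\in R\otimes\Hom_k(V,V')$, and its class $\bar\varphi\in D\otimes\Hom_k(V,V')$ depends only on $\varphi$. The assignment $\varphi\mapsto\bar\varphi$ respects sums and composition. If $\bar\varphi=0$, then $\varphi$ has essential kernel.

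Let $v\in V_i$, and let $\xi$ be a linear form on $V'$ vanishing on $V'_i$. The endomorphism $e\mapsto(1\otimes\xi)\tilde\varphi(e\otimes v)$ of $E$ maps $N_i$ into $N_i'$, so it belongs to $J$. These linear conditions say that
$$\bar\varphi\in D\otimes\Hom_\Gamma(W,W').$$

Suppose $W$ is indecomposable. Then $D\otimes\End(W)$ is local. If $\varphi$ is an idempotent endomorphism of $F(W)$, one of $\varphi$ and $1-\varphi$ therefore has essential kernel, and is zero. Hence $F(W)$ is indecomposable. If $W'\not\cong W$ is indecomposable and $\varphi\in\End(F(W))$ factors through a power of $F(W')$, then $\bar\varphi\in D\otimes{\rm rad}\,\End(W)$, so $\varphi\neq1$. Thus $F(W)$ and $F(W')$ are not similar.

For the last statement, let $U=\sum_i(N_i\cap N_i')$ and $F^+(W)=F(W)+U\otimes V\subseteq N\otimes V$. Since $U\subseteq N_i'$ for every $i$, the argument above applies to $F^+$ unchanged. The images $\bar N_i$ of the $N_i$ in $N/U$ have direct sum, so there are natural exact sequences
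$$0\to U\otimes V\to F^+(W)\to\bigoplus_i\bar N_i\otimes V_i\to0 .$$
The outer terms are exact in $W$, and hence so is $F^+$.
\end{proof}

Having a frame is Morita invariant, and a frame for a quotient ring is one for the ring. We will look for frames over a large field. \emph{Fix an algebraically closed field $K\supseteq k$ of cardinality at least $\aleph_5$.}

\begin{lemma}\label{l.descent}
Let $A_0$ be a countable algebra over a countable subfield $k_0$ of $k$.\\
(i) If $A_0\otimes_{k_0}K$ has a frame, then so does $A_0\otimes_{k_0}k$.\\
(ii) If $A_0$ has a classical left ring of fractions $Q_0$, and $Q_0\otimes_{k_0}K$ has a frame, then so does $A_0\otimes_{k_0}K$.
\end{lemma}
\begin{proof}
(i) The module $\sum N_i$ and generators of the $N_i$ are defined over a countable field, and so over an algebraically closed field $k'$ with $k_0\subseteq k'\subseteq K$ and $|k'|=|k|$. Direct sums and injections survive extension of scalars, so the $k'$-forms are a frame for $A_0\otimes_{k_0} k'$. Finally, $k'\cong k$ over $k_0$.

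(ii) Put $B=A_0\otimes_{k_0} K$ and $Q=Q_0\otimes_{k_0} K$. Finitely many elements of $Q$ have a common left denominator in $A_0$, so a uniform $Q$-module is uniform over $B$. Replace each $N_i$ by the $B$-span of a finite generating set. An injection of one of these spans into the sum of the others would localize to an injection $N_i\to N_i'$.
\end{proof}

The reason for enlarging the field is the following form of Kuratowski's free set argument \cite{Ku}.

\begin{lemma}\label{l.free}
Let $(N_t)_{t\in X}$ be finitely generated submodules of a uniform module $E$, with $|X|\geq\aleph_5$. Suppose that for each finitely generated $Y\subseteq E$ there are only countably many $t$ such that $N_t$ embeds in $Y$. Then five of the $N_t$ form a frame.
\end{lemma}
\begin{proof}
Take $\emptyset=X_0\subset X_1\subset\dots\subset X_5\subseteq X$ with $|X_i|=\aleph_i$ for $i\geq1$. Choose $t_5,\dots,t_1$ in this order, with $t_i\in X_i$, so that $N_{t_i}$ embeds in no finite sum of modules $N_s$ with $s\in X_{i-1}\cup\{t_{i+1},\dots,t_5\}$. This is possible because at most $\aleph_{i-1}$ values are excluded.
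\end{proof}

\subsection*{Algebras without frames}
For the rest of this section, $B$ is a $K$-algebra of countable dimension which has no frame. The next two arguments are in the spirit of Amitsur's use of uncountable fields \cite{Am}, and of the chain conditions known for countable injective modules \cite{Me}.

\begin{proposition}\label{p.locfin}
Every $a\in B$ acts locally finitely on every simple $B$-module $S$.
\end{proposition}
\begin{proof}
Note that $\End(S)=K$, since it is a division algebra of countable dimension. Suppose that $v,av,a^2v,\dots$ are linearly independent for some $v\in S$. For all but countably many $\lambda\in K$, right multiplication by $a-\lambda$ is injective on $B$. For such $\lambda$, the rule $x(a-\lambda)\mapsto xv$ defines a map $B(a-\lambda)\to S$. So the injective hull $E$ of $S$ contains an element $e_\lambda$ with $(a-\lambda)e_\lambda=v$. Put $N_\lambda=Be_\lambda$.

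Let $Y\subseteq E$ be finitely generated. An embedding $N_\lambda\to Y$ is a nonzero scalar on the socle $S$, so it yields $y_\lambda\in Y$ with $(a-\lambda)y_\lambda=v$. The $y_\lambda$ are linearly independent. Indeed, a relation $\sum_ic_iy_{\lambda_i}=0$ gives $\sum_ic_i\prod_{j\neq i}(a-\lambda_j)v=0$. The polynomial in $a$ appearing here must vanish, and evaluating it at $\lambda_i$ gives $c_i=0$. As $Y$ has countable dimension, Lemma \ref{l.free} produces a frame, a contradiction.
\end{proof}

By a \emph{kernel} in a module we mean the subspace annihilated by some subset of $B$.

\begin{proposition}\label{p.chain}
Let $U=Bu$ be a cyclic uniform module.\\
(i) There is no chain of left ideals $I_1\subseteq I_2\subseteq\dots$, with union $I$, admitting homomorphisms $\varphi_n:I\to U$ such that $\varphi_n(I_n)=0\ne\varphi_n(I_{n+1})$ for all $n$.\\
(ii) The kernels in $U$ satisfy the descending chain condition.
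\end{proposition}
\begin{proof}
(i) Suppose there is such a chain. Choose $x_n\in I_{n+1}$ with $\varphi_n(x_n)\ne0$, and write $\varphi_m(x_n)=b_{nm}u$ for $m\leq n$. Choose elements $c_{t,n}\in K$, algebraically independent over $\mathbb Q$, where $n\geq1$ and $t$ runs over a set of cardinality $\aleph_5$. The sum $\sum_nc_{t,n}\varphi_n$ is finite on each element of $I$. Hence there is $e_t$ in the injective hull $E$ of $U$ such that
\begin{equation}\label{e.rec}
x_ne_t=\sum_{m\leq n}c_{t,m}b_{nm}u\qquad(n\geq1).
\end{equation}
Put $N_t=Bu+Be_t$.

Let $Y\subseteq E$ be finitely generated. Fix a basis of $Y$, and let $k_Y$ be the countable field generated by the matrix entries of all $x_n$ and $b_{nm}$. Suppose that an embedding $N_t\to Y$ sends $u,e_t$ to $y,y'$. Then $y,y'$ satisfy (\ref{e.rec}), and $b_{nn}y\ne0$. By induction on $n$, every $c_{t,n}$ lies in the field generated over $k_Y$ by the finitely many nonzero coordinates of $y$ and $y'$. But for all except countably many $t$, the infinite sequence $(c_{t,n})_n$ is algebraically independent over $k_Y$. So only countably many $N_t$ embed in $Y$, and Lemma \ref{l.free} gives a frame, a contradiction.

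(ii) Given kernels $U_1\supsetneq U_2\supsetneq\dots$, choose $w_n\in U_n\setminus U_{n+1}$. The left ideals $I_n={\rm ann}_B(U_n)$ and the maps $\varphi_n(x)=xw_n$ contradict (i).
\end{proof}

\section{Localization and division algebras}\label{s.div}

We now show that a finitely generated prime algebra without a frame satisfies a polynomial identity. In this section $k_0$ is a countable subfield of $k$. The first step provides a ring of fractions.

\begin{lemma}\label{l.goldie}
Let $A_0$ be a countable prime $k_0$-algebra. If $B=A_0\otimes_{k_0}K$ has no frame, then $A_0$ is left Goldie.
\end{lemma}
\begin{proof}
List the nonzero elements of $A_0$ as $z_1,z_2,\dots$. Put $x_0=1$ and use primeness to choose $0\neq x_n\in z_nA_0x_{n-1}$. Let $H$ be a left ideal of $B$ maximal among those containing no $x_n$. Every larger left ideal contains $x_n$ for all large $n$, so $U=B/H$ is uniform. Every nonzero ideal of $A_0$ contains some $x_n$, so $U$ is faithful over $A_0$.

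Suppose $\bigoplus_{n\geq1}J_n$ is a direct sum of nonzero left ideals of $A_0$. Choose $w_n\in U$ with $J_nw_n\neq0$. Let $I_n=\bigoplus_{m<n}J_m\otimes K$, and let $\varphi_n$ be the projection onto $J_n\otimes K$ followed by $x\mapsto xw_n$. This contradicts Proposition \ref{p.chain}(i).

The left annihilator of a subset $X\subseteq A_0$ equals ${\rm ann}_{A_0}(XU)$. So a strictly ascending chain of left annihilators has a strictly descending chain of kernels in $U$, and is finite by Proposition \ref{p.chain}(ii).
\end{proof}

\subsection*{Eigenvectors of a maximal subfield}
Let $\Delta$ be a countable division algebra over $k_0$ such that $\Delta_K=\Delta\otimes_{k_0}K$ has no frame. Fix a maximal subfield $L$ of $\Delta$; it is its own centralizer. Let $\mathcal X$ be the set of $k_0$-embeddings $L\to K$. This set is nonempty, and $\Aut(K/k_0)$ acts transitively on it. For $\chi\in\mathcal X$ put
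$$S_\chi=\Delta\otimes_{L,\chi}K .$$
The $\Delta$-$L$-bimodule $\Delta$ is simple with endomorphism ring $L$. By the density theorem, $\Delta_K$ acts densely on the $K$-space $S_\chi$, and so $S_\chi$ is simple. Thus Propositions \ref{p.locfin} and \ref{p.chain} apply to it.

The module $S_\chi$ is the quotient of $\Delta_K$ by the left ideal generated by all $\ell-\chi(\ell)$, $\ell\in L$. Consequently $S_\chi$ contains an $L$-eigenvector with character $\psi$ if and only if $S_\chi\cong S_\psi$. Let $\Omega(\chi)$ be the set of such $\psi$. The sets $\Omega(\chi)$ partition $\mathcal X$.

\begin{lemma}\label{l.mult}
There are $a_1,\dots,a_m\in L$ such that, for every $\chi$,
$$S_\chi=\bigoplus_{\psi\in\Omega(\chi)}Kv_\psi,$$
where $v_\psi$ is an $L$-eigenvector with character $\psi$, and the tuples $(\psi(a_1),\dots,\psi(a_m))$, for $\psi\in\Omega(\chi)$, are pairwise distinct.
\end{lemma}
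\begin{proof}
For $a\in L$, the map $d\mapsto[a,d]$ is right $L$-linear, and in $S_\chi$ we have
\begin{equation}\label{e.ad}
(a-\chi(a))(d\otimes1)=[a,d]\otimes1 .
\end{equation}
So the common kernel of finitely many operators $a_i-\chi(a_i)$ is $C\otimes_LK$, where $C$ is the centralizer of the $a_i$ in $\Delta$. By Proposition \ref{p.chain}(ii), we can choose $a_1,\dots,a_m$ making this kernel minimal. Then $C=L$, a condition which does not involve $\chi$.

The $a_i$ commute and act locally finitely, so $S_\chi$ is the direct sum of their joint generalized eigenspaces. Consider one of these. Within it, choose a minimal nonzero subspace among the joint eigenspaces of subsets of $L$ containing the $a_i$. Every $\ell\in L$ has an eigenvector in this subspace, so acts on it as a scalar. We obtain an $L$-eigenvector $v_\psi$, and we identify $S_\chi$ with $S_\psi$ so that $v_\psi=1\otimes1$. Since $C=L$, the corresponding joint eigenspace of the $a_i$ is $Kv_\psi$.

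Suppose the generalized eigenspace is larger. Then there is $w\notin Kv_\psi$ with $(a_i-\psi(a_i))w\in Kv_\psi$ for all $i$. By (\ref{e.ad}), there is $x\in\Delta\setminus L$ with $[a_i,x]\in L$ for all $i$. For $\ell\in L$ we have $[a_i,[\ell,x]]=[\ell,[a_i,x]]=0$, so $[L,x]\subseteq L$. Choose $a=a_i$ with $c=[a,x]\neq0$, and put $F_n=\sum_{0\le j\leq n}x^jL$. Then
$$[a,x^n]\in nx^{n-1}c+F_{n-2},\qquad [a,F_{n-1}]\subseteq F_{n-2}\qquad(n\geq1).$$
In characteristic zero, $x^n\in F_{n-1}$ therefore implies $x^{n-1}\in F_{n-2}$. As $1\notin F_{-1}=0$, the powers of $x$ are right linearly independent over $L$. So the vectors $x^nv_\psi$ are linearly independent, contrary to Proposition \ref{p.locfin}.
\end{proof}

\subsection*{Generic perturbations}
Fix $b_1,\dots,b_n\in\Delta$, with $n\geq1$, and let $R=K[t_1,\dots,t_m,s_1,\dots,s_n]$. Consider the operator
$$g=\sum_it_ia_i+\sum_js_jb_j$$
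on $S\otimes_K R\subseteq S\otimes_K K(t,s)$, where $S=S_\chi$. For $f\in R[T]$, let $f^0$ be obtained by setting all $s_j=0$. Write $\psi(t)=\sum_it_i\psi(a_i)$.

\begin{lemma}\label{l.generic}
The operator $g$ is locally finite on $S\otimes K(t,s)$. If $f$ is its characteristic polynomial on a finite dimensional stable subspace $Z$, then $f\in R[T]$, and $f^0$ is a product of distinct factors $T-\psi(t)$ with $\psi\in\Omega(\chi)$.
\end{lemma}
\begin{proof}
For $d\in\Delta$, the vectors $g^r(d\otimes1)$, $r\geq0$, are defined over $\chi(L)(t,s)$. Substitute for $t,s$ elements of $K$ algebraically independent over $\chi(L)$. The vectors become linearly dependent by Proposition \ref{p.locfin}. Since the substitution is an embedding of fields, they were dependent before. So $g$ is locally finite.

Choose a finite dimensional $S'\subseteq S$ with $Z\subseteq S'\otimes K(t,s)$. The $R$-module $Z\cap(S\otimes R)$ lies in $S'\otimes R$, so it is finitely generated. It is $g$-stable and spans $Z$. Hence $g|_Z$ is integral over $R$, and $f\in R[T]$ because $R$ is integrally closed.

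Let $\mathcal O\subseteq K(t,s)$ be the discrete valuation ring given by the order of vanishing along $s_1=\dots=s_n=0$. Its residue field $\kappa$ contains $K(t)$. The $g$-stable module $Z\cap(S\otimes\mathcal O)$ is a direct summand of $S'\otimes\mathcal O$ of rank $\dim Z$. Its reduction is thus a subspace of $S\otimes\kappa$, stable under $\sum t_ia_i$, with characteristic polynomial $f^0$. By Lemma \ref{l.mult}, the operator $\sum t_ia_i$ is diagonal with the distinct eigenvalues $\psi(t)$.
\end{proof}

Let $\mathcal P$ be the set of monic irreducible $P\in K(t,s)[T]$ with $\ker P(g)\ne0$. Each $P\in\mathcal P$, and each product of two distinct members of $\mathcal P$, is the characteristic polynomial of a stable subspace. By Lemma \ref{l.generic}, the \emph{blocks}
$$\beta_P=\{\psi\in\Omega(\chi)\mid P^0(\psi(t))=0\}$$
are therefore finite and pairwise disjoint. They cover $\Omega(\chi)$. Indeed, the minimal polynomial $f_\psi$ of $g$ at $v_\psi$ is a product of members of $\mathcal P$, and setting $s=0$ in $f_\psi(g)v_\psi=0$ gives $f_\psi^0(\psi(t))=0$.

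For fixed $b_1,\dots,b_n$, the blocks depend only on the isomorphism class of $S$, so they form a partition of all of $\mathcal X$. Write $\beta(\chi)$ for the block containing $\chi$. For $\sigma\in\Aut(K/k_0)$, the map $1\otimes\sigma:S_\chi\to S_{\sigma\chi}$ is a semilinear bijection commuting with $\Delta$. It carries eigenvectors with character $\psi$ to eigenvectors with character $\sigma\psi$. Hence
\begin{equation}\label{e.equiv}
\beta(\sigma\chi)=\sigma\beta(\chi).
\end{equation}

\begin{lemma}\label{l.join}
Given $\chi$ and a finite subset $\Sigma\subseteq\Omega(\chi)$, the elements $b_1,\dots,b_n$ can be chosen so that $\Sigma\subseteq\beta(\chi)$.
\end{lemma}
\begin{proof}
By density, for each $\psi\in\Sigma\setminus\{\chi\}$ there is $e_\psi\in\Delta_K$ which interchanges $v_\chi$ and $v_\psi$. Choose the $b_j$ so that their $K$-span contains all the $e_\psi$.

Fix $\psi$, write $e_\psi=\sum_j\gamma_jb_j$, and substitute $s_j=\gamma_ju$, where $u$ is a new variable. Then $g$ becomes $\sum t_ia_i+ue_\psi$. This operator preserves the plane spanned by $v_\chi,v_\psi$, and its minimal polynomial at $v_\chi$ is
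$$q=(T-\chi(t))(T-\psi(t))-u^2 .$$
This is a quadratic form of rank three, so it is irreducible. It divides the specialization of $f_\chi$, and hence the specialization of a single $P\in\mathcal P$. Setting $u=0$ shows that $\chi$ and $\psi$ both lie in $\beta_P$.
\end{proof}

\begin{proposition}\label{p.kurosh}
If $\Delta$ is finitely generated as a division algebra over $k_0$, then it is finite dimensional as a right $L$-space.
\end{proposition}
\begin{proof}
Let $d_1,\dots,d_r$ be generators. For $\chi\in\mathcal X$, let $\Sigma(\chi)$ be the finite set of those $\psi$ for which $v_\psi$ occurs in some $d_jv_\chi$. As in (\ref{e.equiv}), we have $\Sigma(\sigma\chi)=\sigma\Sigma(\chi)$. Use Lemma \ref{l.join} to arrange that $\Sigma(\chi)\subseteq\beta(\chi)$ for one $\chi$. By transitivity, the inclusion then holds for every element of $\mathcal X$.

It follows that the nonzero finite dimensional space $\bigoplus_{\psi\in\beta(\chi)}Kv_\psi$ is stable under all $d_j$. The elements of $\Delta$ preserving a finite dimensional subspace form a division subalgebra. So this space is stable under $\Delta$, and equals the simple module $S_\chi$. Finally, $\dim_KS_\chi$ is the right dimension of $\Delta$ over $L$.
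\end{proof}

\begin{theorem}\label{t.PI}
If a finitely generated $k$-algebra $A$ has no frame, then every prime quotient of $A$ satisfies a polynomial identity.
\end{theorem}
\begin{proof}
We may assume that $A=A_0\otimes_{k_0}k$ is prime. Then $A_0$ is prime. By Lemmas \ref{l.descent}(i) and \ref{l.goldie} and Goldie's theorem, $A_0$ has a left ring of fractions $M_r(\Delta)$, with $\Delta$ a countable division algebra. By Lemma \ref{l.descent}(ii) and Morita invariance, $\Delta_K$ has no frame.

Let $\Delta'$ be the division subalgebra generated by the matrix entries of a finite generating set of $A_0$. Then $M_r(\Delta')$ contains $A_0$ and the inverses of its regular elements, so $\Delta'=\Delta$. By Proposition \ref{p.kurosh}, $\Delta$ embeds in a matrix algebra over a field. Hence $A_0$ satisfies a standard identity, and so does $A$.
\end{proof}

\section{Finiteness over the center}\label{s.center}

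Call $A$ a \emph{curve algebra} if it is a finitely generated module over a central subalgebra $k[z]$. Such an algebra is Noetherian, and finitely presented as a $k$-algebra.

Let $\Lambda$ be a semiprime curve algebra. Its center $Z$ is reduced, finitely generated and of dimension at most one. Removing finitely many points from $\Spec Z$, we find $c\in Z$ such that:
\begin{itemize}
\item[($*$)] $Z/cZ$ is finite dimensional, $Y=\Spec Z[1/c]$ is a smooth curve (possibly empty or disconnected), and $\Lambda[1/c]$ is Azumaya over $Y$.
\end{itemize}

\begin{lemma}\label{l.radical}
Let $A$ be a finitely generated algebra with no wild finite dimensional quotient. Let $N$ be a nilpotent ideal such that $\Lambda=A/N$ is a semiprime curve algebra. Then $N$ is finite dimensional, and $A$ is a curve algebra.
\end{lemma}
\begin{proof}
Take $Z,c,Y$ as in ($*$). Since $\Lambda$ is finitely presented, $M=N/N^2$ is a finitely generated $\Lambda$-bimodule, and so a finitely generated $Z\otimes Z$-module.

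Let $M'$ be a finite dimensional quotient bimodule of $M$ on which $c$ acts invertibly from at least one side. We claim that the trivial extension $\Lambda\ltimes M'$ is a quotient of $A$. Some square zero extension of $\Lambda$ by $M'$ is a quotient of $A$, so it suffices to show that the Hochschild group $H^2(\Lambda,M')$ vanishes. Split $M'$ into the summands on which $c$ is nilpotent, respectively invertible, from the other side. The central element $c\otimes1-1\otimes c$ kills $\Lambda$ and is invertible on the first summand, which therefore has no cohomology. The cohomology of the second can be computed over $\Lambda[1/c]$. This algebra has Hochschild dimension at most one, being Azumaya over a smooth affine curve. The claim follows.

Suppose that $M$ is infinite dimensional. Then its support contains an irreducible curve $C\subseteq\Spec Z\times\Spec Z$.

Assume first that one projection of $C$ is a point $y_0$. The other projection then contains infinitely many points of $Y$. At each point of $C$, the bimodule $M$ has a simple quotient, and only finitely many simple $\Lambda$-modules lie over $y_0$. So we can find five simple quotient bimodules which involve the same simple module over $y_0$ on one side, and five distinct points of $Y\setminus\{y_0\}$ on the other. Let $M'$ be their direct sum. Then $\Lambda\ltimes M'$ has a quotient Morita equivalent to the path algebra of a star with five arms, contradicting (W).

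Assume now that neither projection is constant. Choose a smooth point $(y,y')$ of $C\cap(Y\times Y)$ at which both projections are \'etale, with $y\neq y'$ unless $C$ lies in the diagonal. Let $O\cong k[\varepsilon]/(\varepsilon^7)$ be the local ring of $C$ at this point modulo the seventh power of its maximal ideal. The projections identify $O$ with $Z/\mathfrak m_y^7$ and with $Z/\mathfrak m_{y'}^7$, so
$$\Lambda/\mathfrak m_y^7\Lambda\cong M_d(O),\qquad \Lambda/\mathfrak m_{y'}^7\Lambda\cong M_{d'}(O).$$
The bimodule $M\otimes_{Z\otimes Z}O$ has the form $M_{d\times d'}(O)\otimes_OH$. The $O$-module $H$ is faithful, because $M$ has positive rank along $C$. So $M'=M_{d\times d'}(O)$ is a quotient of $M$. If $y\ne y'$, then $\Lambda\ltimes M'$ has a quotient Morita equivalent to the triangular $2\times2$ matrices over $O$. If $C$ lies in the diagonal, it has a quotient Morita equivalent to $O[x]/(x^2)$, which maps onto $k[x,\varepsilon]/(x^2,x\varepsilon^2,\varepsilon^3)$. Both contradict (W).

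Thus $N/N^2$ is finite dimensional, and so is the nilpotent ideal $N$. Let $z\in A$ lift a central element over which $\Lambda$ is finite. Choose a nonconstant polynomial $p$ such that $w=p(z)$ satisfies $wN=Nw=0$. For $x\in A$ we have $[w,x]\in N$, so $[w^2,x]=w[w,x]+[w,x]w=0$. Hence $A$ is finite over the central subalgebra $k[w^2]$.
\end{proof}

\begin{theorem}\label{t.curve}
A finitely generated algebra $A$ with no frame and no wild finite dimensional quotient is a curve algebra.
\end{theorem}
\begin{proof}
Let $B$ be a prime quotient of $A$. By Theorem \ref{t.PI} and (P), some $B[1/c]$ is Azumaya over a finitely generated domain $Z$. Let $\mathfrak m$ be the ideal of a smooth point of $\Spec Z$. In a finite dimensional algebra, $c^{-1}$ is a polynomial in $c$. So $B$ maps onto $B[1/c]/\mathfrak m^3B[1/c]\cong M_d(Z/\mathfrak m^3)$. If $\dim Z\geq2$, this algebra is wild by (W). Hence every prime quotient of $A$ has GK dimension at most one.

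Suppose $A$ is not a curve algebra. An ideal whose quotient is a curve algebra is finitely generated. By Zorn's lemma we may therefore pass to a quotient, and assume in addition that all proper quotients of $A$ are curve algebras. By (G), $A$ is not prime, so $IJ=0$ for some nonzero ideals $I,J$. Since $A/I$ and $A/J$ are Noetherian, a finite product of prime ideals of $A$ is zero. The intersection $N$ of these primes is nilpotent, and $A/N$ is semiprime of GK dimension at most one. By (G) and Lemma \ref{l.radical}, $A$ is a curve algebra, a contradiction.
\end{proof}

\section{The tame-wild dichotomy}\label{s.dich}

We first check that the two types exclude each other.

\begin{lemma}\label{l.notboth}
A finitely generated algebra cannot be both tame and wild.
\end{lemma}
\begin{proof}
Let $F$ be as in Definition \ref{d.main}(ii). For a $\Gamma$-module $W$, consider the canonical epimorphism $\Gamma\otimes_kW\to W$ followed by the canonical monomorphism $W\to\Gamma^*\otimes_kW$. The composite is $\sum_\gamma f_\gamma\otimes\gamma_W$, where $\gamma$ runs over the paths of the quiver, $\gamma_W$ is the action of $\gamma$, and the maps $f_\gamma:\Gamma\to\Gamma^*$ do not depend on $W$. Hence $F(W)$ is the image of $\sum_\gamma F(f_\gamma)\otimes\gamma_W$. If $A$ and the maps $F(f_\gamma)$ are defined over the countable field $k_0$, it follows that $F(W^\sigma)\cong F(W)^\sigma$ for $\sigma\in\Aut(k/k_0)$.

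Suppose $A$ is also tame, and enlarge $k_0$ so that all the families are defined over it. Let $W$ be given by the maps $1,\lambda,\mu:k\to k$, with $\lambda,\mu$ algebraically independent over $k_0$. Then $F(W)$ is similar to a module defined over a field $k_1$ of transcendence degree at most one over $k_0$. Choose $\sigma\in\Aut(k/k_1)$ moving $(\lambda,\mu)$. Then $W^\sigma\not\cong W$, but $F(W^\sigma)$ is similar to $F(W)$, a contradiction.
\end{proof}

\subsection*{Modules over tame curve algebras}
Let $A$ be an infinite dimensional algebra satisfying Theorem \ref{t.main}(iii). Its prime radical is finite dimensional by Lemma \ref{l.radical}. Using ($*$), choose a nonconstant $h\in k[z]$ such that $A[1/h]$ is Azumaya over a smooth curve $Y$.

The algebras $A/h^jA$ are finite dimensional and tame. So there is a countable set $\mathcal L$ of $A$-$k[T]$-bimodules, free of finite rank over $k[T]$, whose fibers $L_\lambda=L/(T-\lambda)L$ include all finite dimensional indecomposables on which $h$ is nilpotent. (Exceptional modules are included as constant families.) Fix a countable algebraically closed field $k_0\subseteq k$ over which the following are defined: $A$, $z$, $h$, the members of $\mathcal L$, the simple $A/hA$-modules, and the central idempotents of $A[1/h]$. Put $G=\Aut(k/k_0)$. Then $L_\lambda^\sigma\cong L_{\sigma\lambda}$ for $\sigma\in G$.

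Let $\hat A$ be the $h$-adic completion of $A$. Its finitely generated modules are finite direct sums of modules with local endomorphism rings. For such modules $X,X'$, the spaces $\Hom(X/h^jX,X'/h^jX')$ are finite dimensional, so they satisfy the Mittag-Leffler condition. Thus, for large $j$, any map $X/h^jX\to X'/h^jX'$ agrees modulo $h$ with a map $X\to X'$ (compare \cite{Gu}). Nakayama's lemma gives two consequences:
\begin{itemize}
\item[(a)] if $X/h^jX\cong X'/h^jX'$ for all large $j$, then $X\cong X'$;
\item[(b)] if $X$ is indecomposable, then so is $X/h^jX$ for all large $j$.
\end{itemize}

\begin{lemma}\label{l.parity}
Let $X$ be an infinite dimensional indecomposable finitely generated $\hat A$-module. Then $(X/h^jX)^\sigma\cong X/h^jX$ for all large $j$ and all $\sigma\in G$.
\end{lemma}
\begin{proof}
Take $j$ so large that $X/h^jX$ and $X/h^{j+1}X$ are indecomposable. Write $X/h^{j+1}X\cong L_\lambda$ with $L\in\mathcal L$, and put $\bar L_\nu=L_\nu/h^jL_\nu$ for $\nu\in k$. If $\lambda\in k_0$ we are done, so let $\lambda$ be transcendental over $k_0$. The group $G$ is transitive on pairs of elements algebraically independent over $k_0$. If $\bar L_\lambda\cong\bar L_\mu$ for one such pair, then this holds for all of them, and comparison with a third element gives $\bar L_\lambda\cong\bar L_{\sigma\lambda}$ for all $\sigma$. We assume that it holds for no such pair, and derive a contradiction.

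Since $X$ is infinite dimensional, $h^jL_\lambda\neq0$. Choose a simple module $S$ and an embedding $\iota:S\to h^jL_\lambda$ defined over $k_0(\lambda)$. Let $\mu$ be transcendental over $k_0(\lambda)$, and let $\sigma\in G$ interchange $\lambda$ and $\mu$. Define
$$P={\rm coker}\big((\iota,-\iota^\sigma):S\to L_\lambda\oplus L_\mu\big).$$
Then $P^\sigma\cong P$, the composition length of $P$ is odd, and $P/h^jP\cong\bar L_\lambda\oplus\bar L_\mu$.

Suppose $P$ is indecomposable. Then it is a fiber of a member of $\mathcal L$, so it is defined over some $k_0(\nu)$. One of $\lambda,\mu$, say $\lambda$, is transcendental over $k_0(\nu)$. Some element of $G$ fixes $\nu$ and sends $\lambda$ to an element $\lambda'$ transcendental over $k_0(\lambda,\mu,\nu)$. Then $\bar L_{\lambda'}$ is a summand of $\bar L_\lambda\oplus\bar L_\mu$, contrary to our assumption.

So $P$ decomposes. Every nonzero summand is nonzero modulo $h^j$. Therefore $P=P_1\oplus P_2$, where $P_1,P_2$ are indecomposable and reduce to $\bar L_\lambda,\bar L_\mu$ respectively. By Krull-Schmidt, $P_1^\sigma\cong P_2$. Thus $P$ has even length, a contradiction.
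\end{proof}

\begin{proposition}\label{p.tame}
The algebra $A$ is tame, and its infinite dimensional indecomposable finitely generated modules form countably many similarity classes.
\end{proposition}
\begin{proof}
On a finite dimensional indecomposable, $h$ is nilpotent or invertible. Modules of the first kind are covered by $\mathcal L$. A module of the second kind is similar to $A[1/h]/\mathfrak m_y^jA[1/h]$ for some $y\in Y$ and $j\geq1$. This is the fiber at $y$ of $A[1/h]\otimes k[Y]$ modulo the $j$-th power of the ideal of the diagonal of $Y\times Y$, a module which is finite over $k[Y]$. It remains to prove the second assertion, since countably many further classes can be covered by constant families.

Every finitely generated module is the cokernel of a matrix over $A$, and $G$ has only countably many orbits on finite tuples of elements of $k$. So it suffices to show that an infinite dimensional indecomposable $M$ is similar to $M^\sigma$ for each $\sigma\in G$. We compare their completions at the points $z=\alpha$.

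Suppose $h(\alpha)\ne0$. The completion of $A$ at $\alpha$ is a product of matrix rings over discrete valuation rings. If $M_0$ is the $(z-\alpha)$-primary torsion of $M$, then the completion of $M/M_0$ is projective, so $\Ext^1_A(M/M_0,M_0)=0$. Hence $M_0$ is a summand, and is zero. Thus $M[1/h]$ is torsion-free, and its completions are determined by its ranks on the components of $Y$. The same holds for $M^\sigma[1/h]$, with the same ranks.

The roots of $h$ are handled by the $h$-adic completion $\hat M$. A finite dimensional summand of $\hat M$ lies in the $h$-power torsion, which is the same for $M$ and $\hat M$, and so would be a summand of $M$. Therefore Lemma \ref{l.parity} applies to every indecomposable summand of $\hat M$. By (a), $M$ and $M^\sigma$ have isomorphic $h$-adic completions.

The maps factoring through powers of $M^\sigma$ form an ideal of $\End(M)$. We have shown that this ideal becomes the whole ring after completion at any maximal ideal of $k[z]$. So it contains $1$. By symmetry, $M$ and $M^\sigma$ are similar.
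\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If (iii) fails, then by Theorem \ref{t.curve} and Drozd's theorem, $A$ has a frame or a wild finite dimensional quotient. In the first case Proposition \ref{p.frame} applies. In the second, there is an exact representation embedding of $\Gamma\md$ into the finite dimensional $A$-modules. This proves (i)$\Rightarrow$(iii) and the statements on exactness. The implication (iii)$\Rightarrow$(ii) is immediate if $A$ is finite dimensional, and is Proposition \ref{p.tame} otherwise. Finally, (ii)$\Rightarrow$(i) is Lemma \ref{l.notboth}.
\end{proof}

\subsection*{Applications}
A curve algebra is Noetherian and PI, has at most linear growth, and has only finite dimensional simple modules. Also, condition (iii) is left-right symmetric. This gives the first corollary.

\begin{corollary}
A finitely generated algebra is wild if it is not Noetherian, or is not PI, or has superlinear growth, or has an infinite dimensional simple module. It is wild if and only if its opposite algebra is wild.
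\end{corollary}

\begin{corollary}
The group algebra of a finitely generated group $H$ is tame if $H$ is virtually cyclic, and wild otherwise.
\end{corollary}
\begin{proof}
If $kH$ is tame, then $H$ has at most linear growth, so it is virtually cyclic \cite{Ju}. Conversely, finite groups have semisimple group algebras, so let $\langle t\rangle$ be an infinite cyclic normal subgroup of finite index in $H$. Then $kH$ is finite over the central subalgebra $k[t+t^{-1}]$. In a finite dimensional quotient, $t$ satisfies a fixed polynomial. Every module $M$ over this quotient is a summand of $kH\otimes_{k[t^{\pm1}]}M$, and only finitely many Jordan blocks of $t$ can occur in $M$. So the quotient has finite representation type.
\end{proof}

\begin{corollary}
A finitely generated domain $A\ne k$, not assumed commutative, is tame if and only if it is the coordinate ring of an irreducible affine curve with at worst nodes as singularities. Otherwise it is wild.
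\end{corollary}
\begin{proof}
If $A$ is tame, its division ring of fractions is finite over a central subfield $k(z)$, so it is commutative by Tsen's theorem. Thus $A$ is the coordinate ring of a curve. By \cite{Dr1}, the finite dimensional quotients of a completed local ring of $A$ are all tame exactly when that ring is a quotient of $k[[x,y]]/(xy)$, that is, when the point is smooth or a node. Now apply Theorem \ref{t.main}.
\end{proof}

\section{Questions}\label{s.q}

Finite generation cannot be dropped from Theorem \ref{t.main}: the field $k(x,y)$ is tame, but is not a curve algebra. We do not know whether the assumptions on $k$ can be removed. The essential use of characteristic zero is the last step of Lemma \ref{l.mult}. Over a countable field, an infinite dimensional division algebra which is finitely generated as an algebra would violate (i)$\Rightarrow$(iii); see \cite{GL} on that problem.

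\begin{question}
Does Theorem \ref{t.main} hold over uncountable algebraically closed fields of positive characteristic?
\end{question}

\begin{question}
If a finitely generated algebra is wild but not left Noetherian, can the functor $F$ be chosen both exact and with finitely generated values?
\end{question}

The result of \cite{KL1} for the Weyl algebra suggests one more.

\begin{question}
Does every wild finitely generated algebra already have a wild category of modules of finite length?
\end{question}

\end{document}
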